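# Empty space controls the correlation length in diffusion-limited aggregates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the final structure formed by diffusion-limited cluster aggregation on a lattice, when cluster mobilities differ by at most a fixed factor. Simulations suggest that its correlation length is proportional to the mean remoteness $\langle R\rangle$, the mean distance from a point to the nearest particle. We prove that density fluctuations decay beyond a length of order $\langle R\rangle$ in two dimensions (2D), and of order $\langle R\rangle\log^6\langle R\rangle$ in three (3D), for every concentration and system size. They cannot decay before the voids disappear. In 2D we show more: to any given accuracy, the fluctuation curve and the tail of the remoteness distribution agree up to a bounded change of scale. No fractal or scaling hypothesis is used.

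---

Cluster-cluster aggregation [1,2] is a standard model of the way a colloidal suspension becomes a gel. In simulations of its diffusion-limited form (DLCA), the final structure is fractal below a correlation length $\xi$ and uniform above it, and $\xi$ is usually read from the pair correlation function or the structure factor [3,4]. Evans and Haw [5] proposed reading it from the empty space. They measured the *remoteness* $R$ of each point, its distance to the nearest particle, and found $\langle R\rangle$ proportional to $\xi$ over the concentrations they simulated. Their explanation assumes that the gel has only one length scale. Void statistics have since been used to follow gelation in more detailed models [6], but to our knowledge the link with $\xi$ has remained empirical. Rigorous work on cluster-cluster aggregation is recent, and concerns growth in one dimension [7] and the appearance of infinite clusters in finite time [8]. Here we derive the link from the dynamics, for DLCA with bounded mobilities. We show that the aggregate cannot hide a correlation length much larger than its voids, at any concentration.

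Such a statement cannot follow from geometry alone. Take a fine grid of thin wires and attach one compact lump that holds nearly all the particles. The result is connected and has no remote points, yet its density is far from uniform even on the scale of the box. We must show that aggregation does not build such structures.

We use the following version of DLCA. A periodic lattice of $V=L^d$ sites, with $d=2$ or $3$, holds $\phi V\ge1$ particles, placed on distinct sites uniformly at random. A cluster is a maximal set of particles connected by nearest-neighbour bonds. Each cluster makes each of the $2d$ unit translations at a rate $D$, which may be any function of its shape with $1\le D\le\kappa$. Clusters that become adjacent stick permanently, so two particles never share a site. Eventually a single cluster $A$ remains. The case $\kappa=1$ is Meakin's model with size-independent mobility, which in his 2D simulations gave very similar structures to a mass-dependent one [1]. The law used in Ref. [5], with $D$ inversely proportional to the radius of gyration, is not covered.

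We measure distances $|x-y|$ in the maximum norm, which changes $R$ by at most a factor $\sqrt d$, and write $Q(x,\rho)$ for the cube of sites within distance $\rho$ of $x$. Angle brackets denote an average over both sites and realisations. The letters $c$ and $C$ denote positive constants that depend only on $d$ and $\kappa$, and may change from line to line.

For integer $\rho$, let $X_\rho(x)$ be the concentration of $A$ in $Q(x,\rho)$ divided by $\phi$, so that $\langle X_\rho\rangle=1$. We compare the void probability with the density fluctuation,

$$
v(\rho)=\mathrm{Prob}(R>\rho),\qquad
\delta(\rho)=\tfrac12\langle|X_\rho-1|\rangle=1-\langle\min(X_\rho,1)\rangle .
\tag{1}
$$

Thus $\delta$ is near one where the mass is concentrated in a small part of space, and near zero where the gel is uniform. For $0<\eta<1$, we define the correlation length $\xi_\eta$ as the least positive integer such that $\delta(\rho)\le\eta$ for all $\rho\ge\xi_\eta$.

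Our first result is that, for all $\phi$, $L$ and $\rho\ge1$,

$$
v(\rho)\le\delta(\rho)\le C\left[\frac{\lambda^2\,(1+\langle R\rangle)}{\rho}\right]^{1/9},
\qquad
\lambda=\begin{cases}1,&d=2,\\ (\log_2 2\rho)^3,&d=3.\end{cases}
\tag{2}
$$

Our second result holds for $d=2$. For all $\phi$, $L$, and integers $r\ge1$ and $\rho\ge16r$,

$$
v(\rho)\le\delta(\rho)\le v(r)+C\,\frac{\log\log(\rho/r)}{\log(\rho/r)} .
\tag{3}
$$

The coefficient of $v(r)$ in Eq. (3) is exactly one, so in 2D the voids account for all of the density fluctuation.

Let $r_\eta$ be the least integer $r\ge0$ with $v(r)\le\eta$; for example, $r_{1/2}$ is the median remoteness. Equation (2) gives

$$
r_\eta\le\xi_\eta\le C_\eta\,(1+\langle R\rangle)\times
\begin{cases}1,&d=2,\\ \log^6(2+\langle R\rangle),&d=3,\end{cases}
\tag{4}
$$

with $C_\eta$ independent of $\phi$ and $L$. In 2D, Eq. (3) also gives $\xi_\eta\le C_{\eta,\eta'}(1+r_{\eta'})$ for every $\eta'<\eta$. The mean bounds $\xi_\eta$ from below as well, unless it is dominated by rare voids. Indeed, the Paley–Zygmund inequality gives $\mathrm{Prob}(R>\langle R\rangle/2)\ge\langle R\rangle^2/(4\langle R^2\rangle)$, so that

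$$
\xi_\eta>\tfrac12\langle R\rangle\qquad\text{whenever}\qquad \eta<\frac{\langle R\rangle^2}{4\langle R^2\rangle}.
\tag{5}
$$

For comparison, the simulations of Ref. [5] gave $\langle R^2\rangle/\langle R\rangle^2\approx2.0$ in 2D and $1.3$ in 3D.

The lower bounds in Eqs. (2) and (3) hold because $X_\rho(x)=0$ when $R(x)>\rho$. For the upper bounds, we fix a scale $r$ and wait for a time of order $r^2$, up to logarithms. By then the small clusters are too few to fill space, and the large ones hardly overlap. Almost every site that will finally lie within distance $r$ of the aggregate can therefore be traced back to a site of its own. The particles have not yet moved far, so each such site can be assigned a mass $\phi$ from its surroundings. We then show that this mass stays nearby.

We begin with the probability of a collision. Let $W$ be the simple random walk on $\mathbb Z^d$ that takes each unit step at rate one. We use three standard facts [9]. First,

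$$
\mathrm{Prob}(W_s=z)\le C(1+s)\,(1+s+|z|^2)^{-1-d/2}.
\tag{6}
$$

Second, this probability is at least $cb^{-d}$ when $b\ge1$, $b^2/2\le s\le b^2$ and $|z|\le3b$. Third, in 2D there is a potential kernel, harmonic except at the origin and equal to $\log(1+|z|)+O(1)$. The lower bound survives if we discard the paths on which $|W|$ exceeds $Mb$ before time $s$, for a large enough fixed integer $M$. This is because, by Eq. (6) and the Markov property, those paths contribute at most $C(M-3)^{-d-2}b^{-d}$.

Define the *size* of a cluster as its diameter plus one. The size of a connected union is at most the sum of the sizes of its parts. A cluster $\Gamma$ of size at least $\ell$ contains a path from any given site $z_0\in\Gamma$ that reaches distance $m=\lfloor\ell/2\rfloor$. Unwrap this path from the periodic box and stop it when it first goes that far. It contains $m+1$ sites, all within distance $m$ of $z_0$, on which one coordinate takes consecutive values. We call these sites a *spine*.

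Suppose that $\ell\le b$ and that $x$ is within distance $2b$ of $\Gamma$. Then there is a spine within $3b$ of $x$. The mean time that $x+W$ spends on it, before time $b^2$ and before $|W|$ exceeds $Mb$, is at least $c\ell b^{2-d}$. A walk started on the spine spends there, in a period $b^2$, a mean time of at most

$$
C\sum_{|k|\le m}\int_0^{b^2}(1+s+k^2)^{-d/2}\,\mathrm ds\le
\begin{cases}C\ell\log(2b/\ell),&d=2,\\ C\log2\ell,&d=3.\end{cases}
$$

Taking the ratio, $x+W$ hits $\Gamma$ by time $b^2$, and before $|W|$ exceeds $Mb$, with probability at least

$$
p(\ell,b)=\begin{cases}c/\log(2b/\ell),&d=2,\\ c\,\ell/(b\log2\ell),&d=3.\end{cases}
\tag{7}
$$

This estimate applies to the aggregating system, whatever the other clusters do. Consider, at some instant, a cluster $\Gamma$ and a particle at $x\notin\Gamma$. Until they join, they are carried by different clusters, and all unit steps of their relative displacement have the same rate $D+D'\ge2$. The position of the particle relative to $\Gamma$ is therefore $x+W_\theta$. Here $W$ is independent of the past, and the clock $\theta$ runs at speed at least two until they join, and then stops. Since particles never share a site, *they join before $x+W$ hits $\Gamma$*. In particular, suppose two clusters are within $2b$ of each other and one has size at least $\ell$, where $\ell\le b$. With probability at least $p(\ell,b)$, they join within time $b^2$, with relative displacement at most $Mb$.

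We next dispose of the small clusters. Fix $r=2^J$, with integer $J\ge0$, and an accuracy parameter $u\ge2$. Put

$$
\tau=g\,u\,r^2,\qquad g=\begin{cases}\log2u,&d=2,\\ (J+1)^3,&d=3,\end{cases}
\tag{8}
$$

and assume that $L\ge2\sqrt\tau$. We claim that, at some deterministic time $t_0\le C\tau$,

$$
\text{mean total size, per site, of the clusters of size less than }r\ \le\ C\,r^{1-d}/u .
\tag{9}
$$

To prove this, we borrow the device of pairing in boxes of growing side from the study of coalescing walks [10]. Mark some clusters of size at least $\ell$, and regard any later cluster containing a marked one as marked. Let $n$ be the mean number of marked clusters per site. For an integer $b\le L$, cut the lattice into at most $V/b^d$ boxes with sides between $b$ and $2b$. Choose one site in each marked cluster, and pair up clusters whose chosen sites share a box, leaving at most one unpaired per box. Each pair joins within time $b^2$ with probability at least $p_b=p(\min(\ell,b),b)$, and the count falls by at least the number of pairs that join. Hence

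$$
n(t+b^2)-b^{-d}\le(1-p_b/2)\,[\,n(t)-b^{-d}\,].
$$

So $C/p_b$ rounds bring $n$ from $2(b/2)^{-d}$ down to $2b^{-d}$. Start from $n\le1$ and run through $b=1,2,4,\dots,B$, where $\ell\le B\le L$. We reach $n\le2B^{-d}$ in a time at most $CB^2\log(2B/\ell)$ in 2D, or $CB^3\log(2\ell)/\ell$ in 3D.

We apply this in $J$ consecutive stages. At the start of stage $k$, mark just the clusters with sizes in $[2^{k-1},2^k)$. Take for $B$ the least power of two $B_k$ such that

$$
B_k^2\ge u\,r^{3/2}2^{k/2}\quad(d=2),\qquad B_k^3\ge uJ\,2^kr^2\quad(d=3).
$$

Then $2^k\le B_k\le2\sqrt\tau$. Stage $k$ lasts at most $Cur^2\,2^{-(J-k)/2}(\log2u+J-k)$ in 2D, or $CuJ^2r^2$ in 3D, so the total time $t_0$ is at most $C\tau$.

Let $\sigma_k$ be the mean total size, per site, of the clusters smaller than $2^k$ at the end of stage $k$, so that $\sigma_0=0$. Each such cluster is either marked, or is a union of clusters that were smaller than $2^{k-1}$ when the stage began. Therefore $\sigma_k\le\sigma_{k-1}+2^{k+1}B_k^{-d}$. Summing over $k$ gives $\sigma_J\le Cr^{1-d}/u$ in both dimensions, which is Eq. (9).

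We now turn to the large clusters. Let the *skeleton* be the set of particles that, at time $t_0$, belong to clusters of size at least $r$. At any later time, we say that a cluster *covers* $x$ at range $b$ if one of its skeleton particles lies within $b$ of $x$. Let $m_b(x)$ be the number of clusters that do so, and define the covered volume and the overlap by

$$
U_b=\langle m_b\rangle,\qquad O_b=\langle(m_b-1)_+\rangle .
$$

Motion leaves $U_b$ unchanged, and sticking can only reduce it. We claim that, at some deterministic time $t_1$ with $t_0\le t_1\le C\tau$,

$$
O_{4r}\le C/u .
\tag{10}
$$

Let $b\le4r$ and $a=(M+1)b$. By Eq. (7), $p(\min(r,b),b)\ge p$, where $p=c/g$. At a time $t\ge t_0$, and at each site $x$ with $m_b(x)\ge2$, single out one covering cluster $\Gamma_*$. Each other cluster $\Gamma$ covering $x$ at range $b$ has probability at least $p$ of joining $\Gamma_*$ by time $t+b^2$, with relative displacement at most $Mb$. Call $(\Gamma,x)$ a success if this happens, and carry $x$ along with $\Gamma$ to a site $y$. Then $y$ is covered at range $a$ by two parts, $\Gamma$ and $\Gamma_*$, of the same new cluster.

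A site covered by $k\ge2$ parts of a new cluster removes $k-1$ from $\sum_x m_a(x)$. It accounts for at most $k\le2(k-1)$ successes, because $y$ and $\Gamma$ determine $x$. Hence

$$
U_a(t)-U_a(t+b^2)\ge\tfrac12\,p\,O_b(t).
\tag{11}
$$

A cube of radius $a$ is covered by $C_1=(M+1)^d$ cubes of radius $b$, so $U_a\le C_1U_b\le C_1(1+O_b)$. Equation (11) then gives

$$
U_a(t+b^2)-C_1\le\left(1-\frac{p}{2C_1}\right)[\,U_a(t)-C_1\,].
$$

For $b=1$ we have $U_a\le3^dC_1$, and doubling $b$ multiplies $U_a$ by at most $2^d$. So we may run $C/p$ rounds at each of $b=1,2,4,\dots,4r$, and end with $U_a\le2C_1$ for $b=4r$. Now sum Eq. (11) over $\lceil u/p\rceil$ further rounds at this last scale. At the start of one of them, $O_{4r}\le4C_1/u$. The time used is at most $Cur^2/p\le C\tau$, which proves Eq. (10).

We can now label the space that the aggregate will occupy. At time $t_1$, let $Y$ be the set of sites covered at range $2r$. For each $y\in Y$, choose a covering cluster $\Gamma_y$, using only the configuration at that time. Carry $y$ rigidly with $\Gamma_y$ until a single cluster remains, and call its final position $y'$. We take $A$ at the same moment, since translating it does not affect Eq. (1). The set $Y'$ of these final positions satisfies

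$$
\langle 1_Y\rangle\ge\langle 1_{Y'}\rangle\ge1-v(r)-C/u .
\tag{12}
$$

The first inequality is clear. For the second, let $S$ be the set of sites finally within $2r$ of the skeleton. Every site of $S$ is the image of a site covered by some cluster at time $t_1$. The pairs of site and covering cluster that we did not choose number $\sum_x(m_{2r}-1)_+$. By Eq. (10), $S\setminus Y'$ thus has mean density at most $C/u$.

It remains to count the sites $x\notin S$ with $R(x)\le r$. Let $z\in A$ be within $r$ of such a site. If $A\subset Q(z,r-1)$, there are at most $(4r)^d\le CV/u$ such sites in all. Otherwise $A$ contains a path from $z$ to distance $r$ that stays in $Q(z,r)\subset Q(x,2r)$. This path avoids the skeleton, so it is made of the small clusters of time $t_0$, and their sizes must total at least $r$. Each small cluster lies within $2r$ of at most $Cr^d$ sites. The number of such sites $x$ is therefore at most $Cr^{d-1}$ times the total size of the small clusters. Equation (9) now gives Eq. (12).

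Next we assign mass to the labels. We may assume $2\rho+1<L$, since otherwise $\delta(\rho)=0$. From here on, $b=Kr$ for an integer $K\ge1$, and $H$ is an integer with $4b\le H\le\rho$. Let $N_y$ be the number of particles that *started* in $Q(y,b)$. It is hypergeometric, with mean $\bar N=\phi(2b+1)^d$ and variance at most $\bar N$. Since $1-v(r)\le\phi(2r+1)^d$, we have

$$
\bar N\ge cK^d\,[1-v(r)] .
\tag{13}
$$

Link each label $y\in Y$ to each of these $N_y$ particles, giving every link the weight $1/\max(\bar N,N_y)$. The total weight at a particle is at most $1/\phi$. The total weight at a label is $1-(1-N_y/\bar N)_+$, and the shortfall has mean at most $\bar N^{-1/2}$ per site. Call a link *broken* if its particle ends farther than $H$ from $y'$, and let $\beta$ be the mean weight of broken links per site.

For each $z\in Y'$, choose one label with $y'=z$, and let $w(z)\le1$ be the weight of its unbroken links. Put $w=0$ outside $Y'$. The particles on the unbroken links of sites in $Q(x,\rho-H)$ all end in $Q(x,\rho)$. Each carries weight at most $1/\phi$, so

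$$
\min(X_\rho(x),1)\ge(2\rho+1)^{-d}\sum_{z\in Q(x,\rho-H)}w(z).
$$

On averaging, $1-\delta(\rho)\ge\langle w\rangle-dH/\rho$, where $\langle w\rangle\ge\langle1_{Y'}\rangle-\bar N^{-1/2}-\beta$.

To bound $\beta$, note that the displacement of a particle is a martingale with mean square at most $2d\kappa t_1$ at time $t_1$. The links of particles that have moved farther than $b$ by then have mean weight at most $C\tau/b^2=Cgu/K^2$ per site. For every other link, the particle is at some $x\in Q(y,2b)$ at time $t_1$. That link can break only if the relative walk $W$ travels farther than $H/2$ before $x+W$ hits $\Gamma_y$. Let $e(y)$ be the largest value of this *escape probability* over $x\in Q(y,2b)$, with $e=0$ outside $Y$. The weights are known at time $t_1$ and total at most one per label, so $\beta\le Cgu/K^2+\langle e\rangle$. With Eq. (12), we obtain

$$
\delta(\rho)\le v(r)+\langle e\rangle+C\left[\frac1u+\bar N^{-1/2}+\frac{gu}{K^2}+\frac H\rho\right].
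\tag{14}
$$

In 2D, recurrence makes escape unlikely. The cluster $\Gamma_y$ has size at least $r$, and has a spine of $\lfloor r/2\rfloor+1$ sites within $5b$ of $x$. Let $f$ be the average of the potential kernels centred on these sites. One coordinate takes consecutive values on the spine, so the $k$th nearest of its sites to any point is at distance at least $(k-1)/2$. Hence $f\ge\log r-C$ everywhere. Also $f(x)\le\log b+C$. If $H\ge20b$, then $f\ge\log H-C$ wherever the walk first passes distance $H/2$. Since $f$ is harmonic off the spine, optional stopping applied to the non-negative function $f-\log r+C$ gives

$$
e(y)\le\frac{\log K+C}{\log(H/r)} .
\tag{15}
$$

This proves Eq. (3), as follows. We may round $r$ up to a power of two, which does not increase $v(r)$. We may also assume that $\nu=\log(\rho/r)$ is large and that $1-v(r)\ge1/\nu$, since otherwise there is nothing to prove. Take $u=\nu$, $K=\lceil\nu^2\rceil$ and $H=\lceil\rho/\nu\rceil$. Then $20b\le H\le\rho$, and $\tau\le b^2$, so that $L\ge2\sqrt\tau$ as assumed. By Eq. (13), the bracket in Eq. (14) is at most $C/\nu$. By Eq. (15), $\langle e\rangle\le C(\log\nu)/\nu$, as required.

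In 3D a walk can escape from a thin cluster, so we need a different argument, which also works in 2D. The point is that, when voids are rare, a *single* cluster fills the neighbourhood of a typical label. Put $\omega=v(r)+1/u$. Call a site *bad* if, at time $t_1$, it is outside $Y$ or has $m_{4r}\ge2$. By Eqs. (10) and (12), bad sites have mean density at most $C\omega$.

Given $z\in\mathbb Z^d$, fix a chain from $0$ to $z$ with at most $1+|z|/r$ steps, each of length at most $r$, and translate it by $y\in Y$. Suppose that none of its sites is bad. If $\Gamma_y$ covers one site at range $2r$, it covers the next at range $3r$. That next site is in $Y$ and has $m_{4r}=1$, so $\Gamma_y$ covers it at range $2r$ too. By induction, $\Gamma_y$ covers $y+z$. Let $I_z(y)$ indicate that $y\in Y$ and that $\Gamma_y$ does not cover $y+z$ at range $2r$. We have shown that

$$
\langle I_z\rangle\le C\omega\,(1+|z|/r).
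\tag{16}
$$

For $x\in Q(y,2b)$ and $b^2\le s\le2b^2$, Eq. (6) shows that $x+W_s$ is farther than $2r$ from $\Gamma_y$ with probability at most

$$
q(y)=Cb^2\sum_{z\in\mathbb Z^d}(b+|z|)^{-d-2}I_z(y).
$$

Equation (16) gives $\langle q\rangle\le C\omega(1+b/r)\le CK\omega$.

Now inspect the walk at the $K^2$ times $b^2+kr^2$, for $0\le k<K^2$. By Markov's inequality, the probability that fewer than half of the inspections find it within $2r$ of $\Gamma_y$ is at most $2q(y)$. After each inspection that does find it there, it hits $\Gamma_y$ within the next period $r^2$ with conditional probability at least $p(r,r)\ge c/g$. So it has failed to hit by time $2b^2$ with probability at most $2q(y)+(1-c/g)^{K^2/2}$. By Doob's inequality, it travels farther than $H/2$ in that time with probability at most $Cb^2/H^2$. Altogether,

$$
\langle e\rangle\le C\left[K\left(v(r)+\frac1u\right)+\frac g{K^2}+\frac{b^2}{H^2}\right].
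\tag{17}
$$

To prove Eq. (2), put $\epsilon=[\lambda^2(1+\langle R\rangle)/\rho]^{1/9}$, which we may assume to be small. Choose

$$
K=\lceil\lambda\epsilon^{-3}\rceil,\qquad u=K/\epsilon,\qquad H=\lceil b/\epsilon\rceil,
$$

where $b=Kr$ and $r$ is the least power of two not below $u(1+\langle R\rangle)$. Then $4b\le H\le16\epsilon\rho$. Markov's inequality gives $v(r)\le1/u$, so that $K[v(r)+1/u]\le2\epsilon$. By Eq. (13), $\bar N^{-1/2}\le C/K\le C\epsilon$. Finally, $gu/K^2\le g\epsilon^2/\lambda$. In 3D we have $g\le\lambda$, because $r\le\rho$, and in 2D we have $g\le\log(4\epsilon^{-4})\le C/\epsilon$. In both cases $gu/K^2\le C\epsilon$. This also ensures $\tau\le b^2$, and hence $L\ge2\sqrt\tau$. Every term in Eqs. (14) and (17) is now at most $C\epsilon$, and Eq. (2) follows.

For bounded mobilities, then, the correlation length lies between a quantile of the remoteness and a multiple of its mean, with a logarithmic correction in 3D. If $\langle R^2\rangle/\langle R\rangle^2$ stays bounded and $\eta$ is small enough, Eqs. (4) and (5) show that $\xi_\eta$ and $\langle R\rangle$ diverge with the same exponent as $\phi\to0$. In 2D their ratio then stays between two positive constants. This replaces the single-scale hypothesis of Ref. [5] by a condition on the empty space alone.

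Several questions remain. We have not proved that this moment ratio is bounded, that $\langle R\rangle$ stays finite as $L\to\infty$, or that $\xi_\eta/\langle R\rangle$ converges. Our length is defined by the absolute density fluctuation, and we have not related it to the peak of the structure factor. The exponent $1/9$ is unlikely to be optimal. The logarithm in 3D arises because a thin cluster is a poor target for a random walk, and better control of cluster shapes might remove it. Lastly, the bounds on $D$ serve only to establish Eqs. (9) and (10) before the particles have moved far. Those estimates are what would be needed to extend the results to Stokes–Einstein mobilities.

---

[1] P. Meakin, Phys. Rev. Lett. **51**, 1119 (1983).

[2] M. Kolb, R. Botet and R. Jullien, Phys. Rev. Lett. **51**, 1123 (1983).

[3] A. Hasmy, E. Anglaret, M. Foret, J. Pelous and R. Jullien, Phys. Rev. B **50**, 6006 (1994).

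[4] A. Hasmy and R. Jullien, arXiv:cond-mat/9504044 (1995).

[5] R. M. L. Evans and M. D. Haw, arXiv:cond-mat/0202202 (2002).

[6] J. de Graaf, W. C. K. Poon, M. J. Haughey and M. Hermes, arXiv:1808.01722 (2018).

[7] N. Berger, E. B. Procaccia and D. Sharon, arXiv:2507.03552 (2025).

[8] N. Berger, E. B. Procaccia, D. Schmid and D. Sharon, arXiv:2608.05105 (2026).

[9] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Chaps. 2 and 4.

[10] M. Bramson and D. Griffeath, Z. Wahrsch. verw. Gebiete **53**, 183 (1980).
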